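\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[text={6.3in,8.8in},centering,letterpaper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\id{\operatorname{id}}
\def\inter{\operatorname{int}}

\begin{document}

\title{From zero surgeries to RBG links without Kirby moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manolescu and Piccirillo proved that the homeomorphisms between zero surgeries on knots are exactly those described by RBG links. We give a proof that uses only general position and the definition of Dehn surgery. All the manifolds in the theorem are Dehn fillings of one link exterior, and all the maps are extensions of one homeomorphism of that exterior. Consequently there are no Kirby moves to perform and no isotopy classes to compare. The same proof works for arbitrary slopes, links and ambient $3$-manifolds.
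\end{abstract}

\maketitle

\section{Introduction}
Suppose that two knots in $S^3$ have homeomorphic $0$-surgeries, and that exactly one of them is slice. Then a slice disk exterior for that knot and the trace of the other can be assembled into an exotic four-sphere. Building on the program of Freedman, Gompf, Morrison and Walker \cite{FGMW}, Manolescu and Piccirillo \cite{MP} made this observation the basis of a systematic search.

Such a search needs a supply of $0$-surgery homeomorphisms. Particular families were constructed by Brakes \cite{Brakes}, Osoinach \cite{Osoinach}, Yasui \cite{Yasui} and Piccirillo \cite{Pic}, among others. The main theorem of \cite{MP} says that one construction accounts for all of them. To state it, write $M(J)$ for the surgery on a framed link $J$ in a $3$-manifold $M$.

\begin{definition}[{\cite[Definition 1.1]{MP}}]
\label{def:RBG}
An \emph{RBG link} consists of three disjoint rationally framed knots $R,B,G\subset S^3$ and two homeomorphisms
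\[
\psi_B: S^3(R\cup G)\to S^3, \qquad \psi_G: S^3(R\cup B)\to S^3,
\]
subject to the condition that $L=R\cup B\cup G$ has $H_1(S^3(L))\cong\Z$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.2]{MP}}]
\label{thm:RBG}
\textup{(a)} An RBG link $L$ determines knots $K_B=\psi_B(B)$ and $K_G=\psi_G(G)$ and a homeomorphism $\phi_L:S^3_0(K_B)\to S^3_0(K_G)$.

\textup{(b)} Every homeomorphism $\phi:S^3_0(K)\to S^3_0(K')$ is, up to isotopy, equal to $\phi_L$ for an RBG link $L$ with $K_B=K$ and $K_G=K'$.
\end{theorem}

The substance of the theorem is part (b), and the purpose of this paper is to simplify its proof. The argument in \cite{MP} writes down a link and cancels pairs of its components in two different ways, using slam dunks. One must then show that the composite of the resulting maps is isotopic to $\phi$. This is asserted in \cite{MP}, and proved in detail by Qin \cite[Section 2]{Qin}, who treats all integral surgeries. Her proof uses a slam dunk for one map, and a handle slide and a cancellation for the other. It keeps track of their supports in two nested solid tori, and removes the discrepancy between them using the mapping class group of the solid torus.

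We reverse the order of these steps. Removing both surgery solid tori from the common $0$-surgery leaves a manifold $E$ with two boundary tori, each of which has two natural fillings. Three of the four resulting manifolds are the $0$-surgery and the two copies of $S^3$. The fourth contains both $K$ and $K'$, and we take it to be $S^3(R)$. A single push moves $K\cup K'$ into the exterior of $R$, and we \emph{define} $B\cup G$ to be its image. Both $\psi_B$ and $\psi_G$ just undo this push. Thus nothing has to be cancelled, and $\phi_L=\phi$ holds by construction.

Since this argument never examines a framing or a diagram, it proves a more general statement, Theorem~\ref{thm:general}. That statement contains the realization results of Qin for integral surgeries and of Kuzbary and Stees \cite{KS} for $0$-surgeries on links, and it also covers all rational slopes.

The ingredients have precedents. The choice of $R$ as a surgery dual is due to Manolescu and Piccirillo, and for a suitable push our link is theirs; what is simpler is the proof that it has the required properties. Hayden, Piccirillo and Wakelin \cite[Section 2]{HPW} build particular rational RBG links by pushing duals and double duals out of surgery solid tori. Dunfield and Gong \cite[Section 5]{DG} use two-cusped manifolds like $E$ in a computer search for RBG links. The use of a two-component link, either component of which surgers to $S^3$, goes back to Lickorish \cite{Lickorish}.

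\begin{remark}
Theorems 1.3 and 1.4 of \cite{MP} apply Theorem~\ref{thm:RBG} and machine calculations of Rasmussen's invariant to $23$ specific knots. They are conditional statements whose hypotheses were later shown to be false by Nakamura \cite{Nakamura}. We do not revisit those calculations.
\end{remark}

\subsection{Organization of the paper}
In Section~\ref{sec:proof} we prove Theorem~\ref{thm:RBG}. In Section~\ref{sec:other}, which is not needed for the proof, we identify our link with the one in \cite{MP} and discuss other surgeries.

\subsection{Conventions}
Manifolds are oriented and homeomorphisms preserve orientation. We work in the piecewise linear category, which is no restriction in dimension three. A framed link $J$ comes with a closed tubular neighborhood $\nu J$ and a slope on each component of $\partial\nu J$. Surgery replaces $\nu J$ by solid tori whose meridians are these slopes.

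Suppose that a homeomorphism $f:M\to M'$ carries a framed link $J$ to a framed link $J'$. A homeomorphism $f^*:M(J)\to M'(J')$ is \emph{induced} by $f$ if it agrees with $f$ on the exterior of $J$. As usual, an induced homeomorphism exists and is unique up to isotopy. Uniqueness serves only to make the notation $\phi_L$ unambiguous, and plays no other role below.

\section{RBG links from Dehn fillings}
\label{sec:proof}

\subsection{General position}
We will use the following standard fact twice.

\begin{lemma}
\label{lem:push}
Let each of $P$ and $Q$ be a finite disjoint union of solid tori in the interior of a compact $3$-manifold $M$. (We allow $P=Q$.) Then some isotopy of $M$, fixed on $\partial M$, moves $P$ off $Q$.
\end{lemma}

\begin{proof}
Since $1+1<3$, we can move the cores of $P$ off the cores of $Q$. Shrink $P$ towards its cores until it misses a thin neighborhood $Q_0$ of the cores of $Q$. Then apply an ambient isotopy that expands $Q_0$ radially to $Q$.
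\end{proof}

\subsection{The RBG theorem}

\begin{proof}[Proof of Theorem~\ref{thm:RBG}]
(a) This is the same as in \cite{MP}. Frame $K_B$ and $K_G$ by the images of the framings of $B$ and $G$. Then $\psi_B$ and $\psi_G$ induce homeomorphisms
\[
\psi_B^*:S^3(L)\to S^3(K_B), \qquad \psi_G^*:S^3(L)\to S^3(K_G).
\]
A $p/q$-surgery on a knot has first homology $\Z/p\Z$, so both framings are $0$. Set $\phi_L=\psi_G^*\circ(\psi_B^*)^{-1}$.

(b) Denote by $S$ and $S'$ the copies of $S^3$ containing $K$ and $K'$. Let $N=\nu K$ and $N'=\nu K'$, and let $V$ and $V'$ be the solid tori that replace them in the $0$-surgeries. By Lemma~\ref{lem:push} we may isotope $\phi$ so that $\phi(V)\cap V'=\emptyset$. Use $\phi$ to identify the two $0$-surgeries with one manifold $Y$, so that $\phi=\id_Y$. With $E=Y\setminus\inter(V\cup V')$, we have
\[
Y=V\cup E\cup V', \qquad S=N\cup E\cup V', \qquad S'=V\cup E\cup N'.
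\]
Let $R\subset S$ be the core of $V'$, framed by the meridian of $N'$. Surgery on $R$ gives the fourth filling,
\[
S(R)=N\cup E\cup N'.
\]

Lemma~\ref{lem:push}, applied in $E\cup N'$, provides a self-homeomorphism $h$ of $S(R)$ which is the identity on $N$ and pushes $N'$ into $\inter E$. Let $B$ and $G$ be the images under $h$ of the $0$-framed knots $K\subset N$ and $K'\subset N'$. The solid tori
\[
\nu R=V', \qquad \nu B=N, \qquad \nu G=h(N')\subset\inter E
\]
lie disjointly in $S$, so $L=R\cup B\cup G$ is a framed link in $S=S^3$. Each of the three slopes meets the corresponding meridian once, so the framings are integers.

Now write $S(R)=N\cup h(E)\cup h(N')$. Surgery on $B$ replaces $N$ by $V$, and surgery on $G$ replaces $h(N')$ by a copy of $V'$ attached using $h$. We can therefore define homeomorphisms piece by piece:
\begin{alignat*}{3}
\psi_B&=\id\cup\, h^{-1}\cup\id: &\quad S(R\cup G)&=N\cup h(E)\cup V' &&\longrightarrow\ N\cup E\cup V'=S,\\
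\psi_G&=\id\cup\, h^{-1}\cup h^{-1}: &\quad S(R\cup B)&=V\cup h(E)\cup h(N')\ &&\longrightarrow\ V\cup E\cup N'=S',\\
\theta&=\id\cup\, h^{-1}\cup\id: &\quad S(L)&=V\cup h(E)\cup V' &&\longrightarrow\ V\cup E\cup V'=Y.
\end{alignat*}
Since $H_1(Y)\cong\Z$, these show that $L$ is an RBG link. The first line gives $K_B=K$ and the second gives $K_G=K'$. Finally, $\theta$ agrees with $\psi_B$ on the last two pieces, which form the exterior of $B$, and with $\psi_G$ on the first two pieces, which form the exterior of $G$. Hence $\theta$ is induced by both maps, and
\[
\phi_L=\theta\circ\theta^{-1}=\id_Y=\phi. \qedhere
\]
\end{proof}

\begin{remark}
The statement in \cite{MP} has the labels $K_B=K'$ and $K_G=K$. We chose the labels for which $\phi_L$ and $\phi$ have the same domain; exchanging blue and green swaps the two knots and inverts $\phi_L$. Also, the equality $\phi_L=\phi$ in \cite{MP} is meant up to isotopy, as the proof there makes explicit. This is unavoidable, because $\phi_L$ always carries the surgery solid torus of $K_B$ off that of $K_G$. When $\phi$ already has this property, our proof recovers the map $\phi$ itself.
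\end{remark}

\section{Relation to other constructions}
\label{sec:other}

\subsection{The link of Manolescu and Piccirillo}
The proof did not require us to know what $L$ looks like, but this is easy to find out for a convenient choice of $h$. Use the Seifert framing of $K'$ to identify a neighborhood of $N'$ in $E\cup N'$ with $S^1\times D^2$, so that $N'=S^1\times D_0$ for a concentric disk $D_0$. On this neighborhood take $h=\id\times h_0$, where $h_0$ fixes $\partial D^2$ and moves $D_0$ off itself. Then $G$ and its framing curve are circles of the form $S^1\times\{pt\}$ in a collar of $\partial N'$. They are parallel to the Seifert longitude of $K'$, which is the meridian of $V'=\nu R$. Thus $G$ is a $0$-framed meridian $\mu_R$ of $R$.

Moreover, the core of $V'$ is isotopic in $S^3_0(K')$ to a meridian $\mu_{K'}$ of $K'$. We have therefore recovered the link $R\cup K\cup\mu_R$ of \cite{MP}, in which $R$ represents $\phi^{-1}(\mu_{K'})$.

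\subsection{Other slopes and links}
The proof of Theorem~\ref{thm:RBG}(b) gives the following.

\begin{theorem}
\label{thm:general}
Let $K\subset S$ and $K'\subset S'$ be links with $m$ and $m'$ components in closed $3$-manifolds, framed by arbitrary slopes, and let $\phi:S(K)\to S'(K')$ be a homeomorphism. Then there is a framed link $L=R\cup B\cup G\subset S$, where $B$ has $m$ components and $R$ and $G$ have $m'$ each, and there are homeomorphisms
\[
\psi_B:S(R\cup G)\to S, \qquad \psi_G:S(R\cup B)\to S',
\]
such that $\psi_B(B)=K$ and $\psi_G(G)=K'$ as framed links, and $\psi_G^*\circ(\psi_B^*)^{-1}$ is isotopic to $\phi$. If the slopes of $K$ and $K'$ are all integral (resp.\ all non-meridional), then so are those of $L$.
\end{theorem}

\begin{proof}
Repeat the proof of Theorem~\ref{thm:RBG}(b) with the given slopes, letting $N$, $N'$, $V$ and $V'$ be unions of solid tori. The assumptions on the knots, slopes and ambient manifolds were used only to compute $H_1(Y)$ and to see that the framings were integers. In general, the slope on a component of $B$ meets its meridian as many times as the corresponding slope of $K$ does. The same is true of $R$ and $G$, with $K'$ in place of $K$. This gives the last assertion.
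\end{proof}

Take $S=S'=S^3$. For knots with integer slopes, Theorem~\ref{thm:general} is the converse direction of \cite[Theorem 1.3]{Qin}. For $0$-framed links with vanishing pairwise linking numbers, it is the converse direction of \cite[Theorem 1.5]{KS}. For knots with rational slopes, it shows that every homeomorphism $S^3_{p/q}(K)\to S^3_{p'/q'}(K')$ comes from an RBG link in the sense of \cite[Section 2.3]{HPW}, where the homological condition of Definition~\ref{def:RBG} is omitted.

\end{document}
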